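# SEPARATION OF VARIABLES FOR BIRTH-AND-DEATH PROCESSES

Claude

*Autonomous unpublished manuscript*

We determine all birth-and-death processes on an $m$-dimensional grid, with positive nearest neighbor rates, that can be diagonalized by products of functions of one coordinate. They are exactly the processes that belong to an $m$-dimensional family of commuting processes with a common reversible measure. They are also exactly the processes given by a discrete version of Stäckel's formula from classical mechanics. We parametrize them by their rates along the coordinate axes, and we obtain a Karlin–McGregor formula for each of them. We then prove a rigidity theorem: a single commuting process, whose relative speeds in the $m$ directions are strictly ordered, forces complete separation of variables. The commuting birth-and-death processes of Evans, Sturmfels and Uhler are the special case in which the coordinates do not interact.

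**1. Introduction.** The transition probabilities of a birth-and-death process on an interval can be written down once a three-term recurrence has been solved. The solutions of the recurrence are orthogonal polynomials, and they diagonalize the process [13]. Models for several populations, for several queues, or for one queue in a random environment live on a product of intervals. Such a process need not be reversible, and its eigenfunctions usually have no useful structure. One would like to know for which of them the one-dimensional theory survives.

Evans, Sturmfels and Uhler [7] found such a class by requiring that the matrices of moves in the different coordinate directions commute. They showed that, when all nearest neighbor probabilities are positive, the transition matrix is conjugate by a diagonal matrix to a sum of one-dimensional matrices. They also studied the binomial equations that define the class, a study continued by Kahle [11]. Their parametrization shows how restrictive the requirement is: after a Doob transform, and in continuous time, the coordinates are independent. Even a queue whose speed is modulated by its environment is excluded.

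We find all the processes whose diagonalization reduces to one-dimensional recurrences, in the sense that there is a basis of eigenfunctions of the form $\varphi_1(x_1)\cdots\varphi_m(x_m)$. Commutation is again the criterion, but the commuting matrices need not be the directional parts of the process. Theorem 3.3 says that a product eigenbasis exists if and only if the process commutes with the largest possible number of nearest neighbor processes, subject to a detailed balance condition. It also gives a formula for the rates in terms of an $m\times m$ matrix whose $i$th row depends only on the $i$th coordinate. The class contains hierarchies of regime switching models, jump chains of independent populations, and models in which every coordinate affects every other. When each side of the grid has length one, the theorem classifies the spin-flip dynamics that have a product eigenbasis.

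Matrices of this kind were introduced by Stäckel [15] to separate variables in the Hamilton–Jacobi equation. Eisenhart [4] characterized the resulting metrics by their conserved quantities, and a criterion that uses only one conserved quantity goes back to Kalnins and Miller [12] and Benenti [3]. These results guided ours. For difference operators, the passage from a Stäckel matrix to commuting operators with product eigenfunctions is known. It is part of Atkinson's multiparameter spectral theory [1, 2, 16], and it underlies Sklyanin's separation of variables [14]; see also [5]. We include short proofs of what we need from that theory. Our contribution is the converse direction, for which we know of no earlier proof: the classification, the parametrization and the rigidity theorem. Another line of work [9, 10] studies processes whose eigenfunctions are multivariate polynomials in the state. These mostly live on simplices or allow other moves, and our results do not subsume them.

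Section 2 explains the mechanism in dimension two. In Section 3 we prove the classification and derive the parametrization. In Section 4 we compute the transition probabilities. In Section 5 we show that one commuting process with ordered speeds suffices, and we show by examples that neither the ordering nor the balance condition can be dropped. We do not classify the commuting pairs that violate these conditions.

**2. Motivation: Two populations with a common clock.** Let $A_1$ and $A_2$ be the generators of birth-and-death processes on $\{0,\dots,n_1\}$ and $\{0,\dots,n_2\}$, with reversible measures $\pi_1$ and $\pi_2$. They act on functions of $(x_1,x_2)$, each in its own variable. Choose real functions $w_1(x_1)$ and $w_2(x_2)$ whose sum is positive, and set

$$
L=\frac{1}{w_1+w_2}(A_1+A_2),\qquad Q=\frac{1}{w_1+w_2}(w_2A_1-w_1A_2). \tag{2.1}
$$

Under $L$, the two populations share a clock whose speed depends on both of their sizes. The horizontal and vertical parts of $L$ commute only when $w_1$ and $w_2$ are constant. However, we shall see that $L$ always commutes with $Q$, and that both are self-adjoint for the measure $(w_1+w_2)\pi_1\pi_2$.

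Solving (2.1) gives $A_1=w_1L+Q$ and $A_2=w_2L-Q$. A common eigenfunction $\varphi$ of $L$ and $Q$, with eigenvalues $\kappa_1$ and $\kappa_2$, therefore satisfies

$$
A_1\varphi=(\kappa_1w_1+\kappa_2)\varphi,\qquad A_2\varphi=(\kappa_1w_2-\kappa_2)\varphi .
$$

Each equation is a three-term recurrence in one variable. Hence $\varphi$ is a product, and the boundary conditions of the two recurrences determine $(\kappa_1,\kappa_2)$.

EXAMPLE 2.1 ($2\times1$ grid). Let $A_1$ have birth rate $2-x_1$ and death rate $x_1$, so that its eigenvalues are $0,-2,-4$. Let $F$ flip $x_2\in\{0,1\}$ at rate one, and put $L=(1+x_2)A_1+F$. The level $x_1$ moves twice as fast in the second regime as in the first. This is (2.1) with $w_1=0$, $w_2=1/(1+x_2)$ and $A_2=w_2F$. The six eigenvalues of $L$ are

$$
-1-3k\pm\sqrt{1+k^2},\qquad k=0,1,2 .
$$

They are not the pairwise sums of two lists of lengths three and two, as they would be for a process from [7].

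We will find that (2.1) accounts for every process in the plane that has a product eigenbasis. In higher dimensions there are many more possibilities than a common clock.

**3. Classification.** Fix $m\ge2$ and positive integers $n_1,\dots,n_m$, and let

$$
E=\{0,\dots,n_1\}\times\cdots\times\{0,\dots,n_m\}.
$$

We write $x\sim y$ if $y=x\pm e_i$ for some $i$. A *line* in direction $i$ is obtained by fixing all coordinates except $x_i$, and a *slice* by fixing one coordinate. A real matrix indexed by $E$ is *local* if its $(x,y)$ entry vanishes unless $x=y$ or $x\sim y$. A *birth-and-death process* is a local matrix $L$ with zero row sums such that $L(x,y)>0$ whenever $x\sim y$.

Working with generators loses nothing. Let $P$ be any local matrix with positive nearest neighbor entries, such as a transition matrix with holding or killing. Let $h$ be its Perron eigenvector, with eigenvalue $\rho$. Then the Doob transform $L=h^{-1}Ph-\rho I$ is a birth-and-death process. If $P$ has a basis of eigenfunctions that are products times a common factor, then $h$ is a multiple of one of them, and so $L$ has a basis of products.

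NOTATION 3.1. Fix $L$. The *ratios* of a local matrix $Q$ are the numbers $\lambda(x,y)=Q(x,y)/L(x,y)$ for $x\sim y$. We call $Q$ *balanced* if $\lambda(x,y)=\lambda(y,x)$. When $L$ is reversible, this says that $Q$ satisfies detailed balance for the same measure. Let $V(L)$ be the vector space of balanced local matrices with zero row sums that commute with $L$.

The condition on row sums is a normalization. The kernel of $L$ consists of the constants, so any matrix that commutes with $L$ has constant row sums. If $Q\in V(L)$, then $L+\varepsilon Q$ is a birth-and-death process for small $\varepsilon$. Thus $V(L)$ is spanned by processes.

DEFINITION 3.2. A *Stäckel system* consists of birth-and-death processes $A_i$ on $\{0,\dots,n_i\}$ and row vectors $\Phi_i(s)=(\Phi_{i1}(s),\dots,\Phi_{im}(s))$, for $1\le i\le m$ and $0\le s\le n_i$, with the following property. For every $x\in E$, the matrix $\Phi(x)$ with rows $\Phi_1(x_1),\dots,\Phi_m(x_m)$ is invertible, and the first row $p(x)$ of its inverse is strictly positive. We let $A_i$ act on the $i$th coordinate, and we define local matrices $\Gamma_1,\dots,\Gamma_m$ by

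$$
\sum_{j=1}^m\Phi_{ij}(x_i)\,\Gamma_j=A_i,\qquad 1\le i\le m . \tag{3.1}
$$

The matrix $\Gamma_1=\sum_i p_i(x)A_i$ is called a *Stäckel process*.

We write $b_i(s)$ and $d_i(s)$ for the birth and death rates of $A_i$, and $\pi_i$ for its reversible measure. Thus the $i$th coordinate of a Stäckel process increases at rate $p_i(x)b_i(x_i)$ and decreases at rate $p_i(x)d_i(x_i)$.

THEOREM 3.3. *Every birth-and-death process $L$ on $E$ satisfies $\dim V(L)\le m$, and the following are equivalent:*

(i) *$\mathbb C^E$ has a basis of eigenfunctions of $L$ of the form $\varphi_1(x_1)\cdots\varphi_m(x_m)$.*

(ii) *$\dim V(L)=m$.*

(iii) *$L$ is a Stäckel process.*

*In this case $\Gamma_1,\dots,\Gamma_m$ form a basis of $V(L)$. They commute pairwise, and they are self-adjoint for the stationary distribution*

$$
\pi(x)\ \propto\ \det\Phi(x)\prod_{i=1}^m\pi_i(x_i). \tag{3.2}
$$

Reversibility is not assumed in (i) or (ii). Nor does (ii) assume that the elements of $V(L)$ commute with one another.

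EXAMPLE 3.4. Here are three families of Stäckel processes. The processes $A_i$ are arbitrary in each.

(a) *Regime switching.* Let $\Phi$ be upper triangular, with unit diagonal and $\Phi_{ij}=-c_{ij}(x_i)<0$ for $i<j$. Then $p_1=1$ and $p_j=\sum_{i<j}p_i\,c_{ij}(x_i)$. The speed of each coordinate is modulated by all the earlier ones.

(b) *A common clock.* Let $\Phi_i=(w_i(x_i),u_i)$, where the only linear relation among $u_1,\dots,u_m\in\mathbb R^{m-1}$ is $\sum_i u_i=0$, and where $\sum_iw_i>0$. Then $p_i=1/\sum_jw_j(x_j)$. For $w_i=b_i+d_i$, the matrix $I+L$ is the jump chain of $m$ independent populations.

(c) *Pair interactions.* Let $f_1(x_1)>\cdots>f_m(x_m)$ for all $x$, and let $\Phi_{ij}=(-1)^{i-1}f_i^{\,m-j}$. Lagrange interpolation gives $p_i=\prod_{j\ne i}|f_i(x_i)-f_j(x_j)|^{-1}$.

We prepare for the proof by writing out the commutation relations. The next two lemmas do not use the row sums of $L$ or $Q$.

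LEMMA 3.5. *A balanced local matrix $Q$ commutes with $L$ if and only if the following three conditions hold.*

(a) *The ratios are constant along every line. We write $\lambda_i(x)$ for their value on the line through $x$ in direction $i$, and we set $g_{ij}=\lambda_i-\lambda_j$.*

(b) *If $x,z$ are opposite corners of a square in directions $i,j$, and $y,y'$ are the other two corners, then*

$$
g_{ij}(y)\,L(x,y)L(y,z)=g_{ij}(y')\,L(x,y')L(y',z).
$$

(c) *If $x\sim y$, then $Q(y,y)-Q(x,x)=\lambda(x,y)\,\big(L(y,y)-L(x,x)\big)$.*

PROOF. Let $Q$ be any local matrix. Adjacent states have no common neighbor, so the vanishing of the entry of $LQ-QL$ at $x\sim y$ is condition (c). If $x\not\sim z$, the $(x,z)$ entry is

$$
\sum_{y:\ x\sim y\sim z}L(x,y)L(y,z)\,\big(\lambda(y,z)-\lambda(x,y)\big). \tag{3.3}
$$

Now suppose that $Q$ is balanced. Then (3.3) vanishes for $z=x$. For $z=x\pm2e_i$ it has one term, which gives (a). For opposite corners it has two terms, in which the two directions are taken in opposite orders. This gives (b). All other entries are zero. □

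LEMMA 3.6. *For every square in directions $i,j$ there is a positive function $\sigma$ on its corners, depending only on $L$, with the following property. If $Q$ is balanced, local and commutes with $L$, then $g_{ij}$ is a constant multiple of $\sigma$ on the square. Moreover, the quantity*

$$
L(x,x+e_i)\,L(x+e_i,x)\;g_{ij}(x)\,g_{ij}(x+e_i) \tag{3.4}
$$

*does not depend on $x_j$.*

PROOF. Label the corners $00,10,01,11$, with the first digit in direction $i$, and write $g=g_{ij}$. Lemma 3.5(b) gives

$$
\begin{aligned}
g(10)\,L(00,10)L(10,11)&=g(01)\,L(00,01)L(01,11),\\
g(00)\,L(10,00)L(00,01)&=g(11)\,L(10,11)L(11,01).
\end{aligned}
$$

Multiplying these equations proves the claim about (3.4). They also show that $g(01)=\alpha g(10)$ and $g(11)=\beta g(00)$, where $\alpha,\beta>0$ depend only on $L$. By Lemma 3.5(a) we have $g(00)+g(11)=g(10)+g(01)$. Hence $(1+\beta)g(00)=(1+\alpha)g(10)$, and all four values are fixed positive multiples of $g(00)$. □

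PROOF OF THEOREM 3.3. Let $x$ and $x'$ be neighbors in direction $k$. By Lemmas 3.5 and 3.6, every $Q\in V(L)$ satisfies

$$
\lambda_k(x')=\lambda_k(x),\qquad
\lambda_j(x')-\lambda_k(x')=\gamma_j\,\big(\lambda_j(x)-\lambda_k(x)\big)\quad(j\ne k), \tag{3.5}
$$

where the numbers $\gamma_j>0$ do not depend on $Q$. So the vector $(\lambda_1(x),\dots,\lambda_m(x))$ at one state determines all ratios, and hence determines $Q$. This proves that $\dim V(L)\le m$.

*(iii) implies (ii).* The cofactor $C_{ij}(x)$ of $\Phi(x)$ does not depend on $x_i$, and

$$
\Gamma_j=\frac1{\det\Phi}\sum_iC_{ij}A_i .
$$

Since $p_i=C_{i1}/\det\Phi$ is positive, a step in direction $i$ cannot change the sign of $\det\Phi$. Thus (3.2) defines a positive probability distribution. The displayed formula shows that every $\Gamma_j$ satisfies detailed balance for it. In particular, every $\Gamma_j$ is balanced.

For $i\neq k$, multiplication by $\Phi_{kl}(x_k)$ commutes with $A_i$. Using (3.1) twice, we get

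$$
\sum_{j,l}\Phi_{ij}\Phi_{kl}\,\Gamma_j\Gamma_l=\sum_l\Phi_{kl}A_i\Gamma_l=A_iA_k .
$$

Since $A_iA_k=A_kA_i$, it follows that $\sum_{j,l}\Phi_{ij}\Phi_{kl}[\Gamma_j,\Gamma_l]=0$. For $i=k$ this identity holds by antisymmetry. As $\Phi(x)$ is invertible, all commutators $[\Gamma_j,\Gamma_l]$ vanish.

For each $x$, the rows $A_1(x,\cdot),\dots,A_m(x,\cdot)$ are linearly independent, because their off-diagonal parts are nonzero and have disjoint supports. By (3.1), the $\Gamma_j$ are linearly independent, and so they form a basis of $V(L)$.

*(iii) implies (i).* The commuting self-adjoint matrices $\Gamma_j$ have a basis of common eigenfunctions. If $\Gamma_j\varphi=\kappa_j\varphi$ for all $j$, then (3.1) gives

$$
A_i\varphi=\big(\Phi_i(x_i)\cdot\kappa\big)\varphi,\qquad 1\le i\le m . \tag{3.6}
$$

Define polynomials $q_i(s;\kappa)$ by $q_i(0)=1$ and

$$
b_i(s)\big(q_i(s+1)-q_i(s)\big)+d_i(s)\big(q_i(s-1)-q_i(s)\big)=\big(\Phi_i(s)\cdot\kappa\big)\,q_i(s) \tag{3.7}
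$$

for $0\le s<n_i$, where $d_i(0)=0$. Solving (3.6) along lines, one direction at a time, we find $\varphi(x)=\varphi(0)\prod_iq_i(x_i;\kappa)$.

*(i) implies (iii).* Let $A_i$ be the process with rates $b_i(s)=L(se_i,(s+1)e_i)$ and $d_i(s)=L(se_i,(s-1)e_i)$. Put

$$
c_{ij}(s)=\frac{L(se_i,se_i+e_j)}{L(0,e_j)},\qquad \Phi_{ij}(s)=1-c_{ij}(s)\quad(j\ne i),\qquad \Phi_{ii}(s)=1 . \tag{3.8}
$$

Let $\varphi=\prod_i\varphi_i$ belong to the given basis, with eigenvalue $\theta$. If $\varphi$ vanishes on the slices $x_i=0,\dots,s$, then the equation $L\varphi=\theta\varphi$ on the slice $x_i=s$ shows that it vanishes on the next slice too. Hence $\varphi_i(0)\ne0$, and we normalize $\varphi_i(0)=1$.

Set $\kappa_j=L(0,e_j)(\varphi_j(1)-1)$. At the origin, the eigenvalue equation says that $\theta=\sum_j\kappa_j$. At the state $se_i$, it says that

$$
(A_i\varphi_i)(s)+\sum_{j\ne i}c_{ij}(s)\,\kappa_j\,\varphi_i(s)=\theta\,\varphi_i(s).
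$$

Because $\varphi$ is a product, it follows that (3.6) holds on all of $E$.

Suppose that $a\,\Phi(x)=0$ for a row vector $a$ and a state $x$. Then $\sum_ia_i(A_i\varphi)(x)=0$ for every $\varphi$ in the basis. So $\sum_ia_iA_i(x,\cdot)=0$, and therefore $a=0$. Thus $\Phi(x)$ is invertible, and (3.1) defines matrices $\Gamma_j$ with $\Gamma_j\varphi=\kappa_j\varphi$. The matrices $L$ and $\sum_j\Gamma_j$ agree on a basis. Hence

$$
L=\sum_ip_i(x)A_i,\qquad\text{where}\quad p(x)=(1,\dots,1)\,\Phi(x)^{-1}. \tag{3.9}
$$

The $p_i$ are positive because the rates of $L$ are. Finally, multiply $\Phi$ on the right by a constant invertible matrix that takes $(1,\dots,1)$ to $(1,0,\dots,0)$. This makes $p(x)$ the first row of the inverse.

*(ii) implies (iii).* Now $Q\mapsto(\lambda_1(x),\dots,\lambda_m(x))$ is an isomorphism from $V(L)$ to $\mathbb R^m$ for every $x$. Fix $i$ and $s$. Choose $Q^{i,s}\in V(L)$ such that, at one state of the slice $x_i=s$, we have $\lambda_i>0$ and $\lambda_j=0$ for all $j\ne i$. By (3.5), the same holds throughout that slice. Put

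$$
b(x)=Q^{i,x_i}(x,x+e_i),\qquad d(x)=Q^{i,x_i}(x,x-e_i),
$$

with the value zero for a step that leaves $E$. We claim that $b$ and $d$ depend only on $x_i$.

The ratios of $Q^{i,s}$ vanish on the edges inside the slice $x_i=s$. By Lemma 3.5(c), its diagonal is constant there. That is, $b+d$ is constant on each slice.

Next consider a square in directions $i,j$ between the slices $x_i=s$ and $x_i=s+1$. On this square, the functions $g_{ij}$ of $Q^{i,s}$ and $Q^{i,s+1}$ are $t\sigma$ and $t'\sigma$, for some $t,t'>0$. At each of the two corners $x$ with $x_i=s$, we have

$$
b(x)\,d(x+e_i)=t\,t'\,\sigma(x)\,\sigma(x+e_i)\,L(x,x+e_i)\,L(x+e_i,x).
$$

By (3.4), the two values agree. So $b(x)d(x+e_i)$ is also constant on each slice. Since $d=0$ on the slice $x_i=0$, the claim follows by induction on $s$.

Let $A_i$ be the one-dimensional process with these rates. Choose a basis $\Gamma_1=L,\Gamma_2,\dots,\Gamma_m$ of $V(L)$, and write $Q^{i,s}=\sum_j\Phi_{ij}(s)\Gamma_j$. Row $x$ of $Q^{i,x_i}$ equals row $x$ of $A_i$, so (3.1) holds. The rows $A_i(x,\cdot)$ are linearly independent, so $\Phi(x)$ is invertible. The first row of its inverse is positive because the rates of $L$ are. □

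The proof also provides coordinates on the set of Stäckel processes, together with a test for membership.

COROLLARY 3.7. *A birth-and-death process satisfies the conditions of Theorem 3.3 if and only if it is given by (3.8) and (3.9). The parameters $b_i(s)$ for $s<n_i$, and $d_i(s)$ and $c_{ij}(s)$ for $s>0$, are unique. They range over a nonempty open subset of a real vector space of dimension*

$$
(m+1)(n_1+\cdots+n_m).
$$

PROOF. It remains to see that the parameters are free. Choose any positive values, set $c_{ij}(0)=1$, and define $\Phi$ from the $c_{ij}$ as in (3.8). The conditions that all $\Phi(x)$ are invertible and all $p(x)$ are positive are open, and they hold when every $c_{ij}$ equals 1. Under these conditions, (3.9) is a Stäckel process. At $x=se_i$ we have $p_i=1$ and $p_j=c_{ij}(s)$ for $j\neq i$, so this process has the prescribed parameters. □

COROLLARY 3.8. *For $m=2$, a birth-and-death process $L$ commutes with a balanced local matrix outside the span of $I$ and $L$ if and only if it has the form (2.1).*

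PROOF. The condition says that $\dim V(L)=2$. In a Stäckel system we have $p_1\Phi_{12}(x_1)+p_2\Phi_{22}(x_2)=0$, so $\Phi_{12}$ and $\Phi_{22}$ have constant, opposite, nonzero signs. Dividing $\Phi_i$ and $A_i$ by $|\Phi_{i2}|$ does not change (3.1). After this, and a change of sign if necessary, the second column of $\Phi$ is $(1,-1)^\top$. This is exactly (2.1). □

REMARK 3.9. Suppose that the directional parts of a transition matrix commute, as in [7]. After the Doob transform they yield $m$ elements of $V(L)$, the $i$th of which has ratios $\lambda_i=1$ and $\lambda_j=0$ for $j\ne i$. We may take this element as $Q^{i,s}$ for every $s$, and we get $L=A_1+\cdots+A_m$. This recovers the structure found in [7], Theorem 3.1. It is the case in which every $c_{ij}$ equals 1.

**4. Transition probabilities.** Fix a Stäckel system, with $L=\Gamma_1$. The $m$ tri-diagonal matrices

$$
M_i(\kappa)=A_i-\operatorname{diag}\big(\Phi_i(s)\cdot\kappa\big)_{0\le s\le n_i}
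$$

carry all the spectral information. The following theorem is multiparameter oscillation theory [1, 2, 16], put in the form of a Karlin–McGregor formula.

THEOREM 4.1. *The equations $\det M_1(\kappa)=\cdots=\det M_m(\kappa)=0$ have exactly $|E|$ solutions in $\mathbb C^m$, all of them real. For each $k\in E$ there is exactly one solution $\kappa(k)$ such that, for every $i$, the sequence $q_i(\cdot\,;\kappa(k))$ has $k_i$ sign changes. The eigenvalues of $L$ are the numbers $\theta_k=\kappa_1(k)$, and they are strictly decreasing in each $k_i$. Moreover,*

$$
e^{tL}(x,y)=\det\Phi(y)\sum_{k\in E}\frac{e^{t\theta_k}}{N_k}\prod_{i=1}^m\pi_i(y_i)\,q_i(x_i;\kappa(k))\,q_i(y_i;\kappa(k)), \tag{4.1}
$$

*where*

$$
N_k=\det\Big(\sum_{s=0}^{n_i}\pi_i(s)\,q_i(s;\kappa(k))^2\,\Phi_{ij}(s)\Big)_{1\le i,j\le m}.
$$

For the discrete-time chain $I+L$, replace $e^{t\theta_k}$ by $(1+\theta_k)^t$. Since $\theta_0=0$, the spectral gap of $L$ is the smallest of the $m$ numbers $-\theta_{e_1},\dots,-\theta_{e_m}$.

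LEMMA 4.2. *Let $F$ be a matrix whose $i$th row is a convex combination of the vectors $\Phi_i(s)$. Then $F$ is invertible, and the first row of $F^{-1}$ is strictly positive.*

PROOF. The determinant of $\Phi(x)$ and the cofactors of its first column all have one strict sign, which does not depend on $x$. They are multilinear in the rows, so the same holds for $F$. □

PROOF OF THEOREM 4.1. The equation $\det M_i(\kappa)=0$ says that $q_i$ also satisfies (3.7) at $s=n_i$, where $b_i(n_i)=0$. So the solutions $\kappa$ are the joint eigenvalues of $\Gamma_1,\dots,\Gamma_m$, and each joint eigenspace is spanned by $\prod_iq_i(x_i;\kappa)$. The $\Gamma_j$ are self-adjoint and commute. Hence there are $|E|$ solutions, they are real, and the eigenfunctions are orthogonal. Expanding in this basis gives (4.1). The formula for $N_k$ follows from (3.2) and the multilinearity of the determinant.

For real $\kappa$, the matrix $M_i(\kappa)$ has simple eigenvalues $\mu_{i,0}(\kappa)>\cdots>\mu_{i,n_i}(\kappa)$. The eigenvector for $\mu_{i,r}$ has $r$ sign changes when zeros are discarded [8]. Thus each solution has an index $k\in E$, defined by $\mu_{i,k_i}(\kappa)=0$.

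Let $\kappa$ and $\kappa'$ be solutions whose indices satisfy $k_i\le k_i'$ for all $i$. The gradient of $\mu_{i,k_i}$ is minus the average of $\Phi_i(s)$ with respect to the squared normalized eigenvector. Integrating along the segment from $\kappa$ to $\kappa'$ gives

$$
F_i\cdot(\kappa-\kappa')=\mu_{i,k_i}(\kappa')\ \ge\ \mu_{i,k_i'}(\kappa')=0,
$$

where $F_i$ is a convex combination of the $\Phi_i(s)$. Equality holds exactly when $k_i=k_i'$. By Lemma 4.2, if $k=k'$ then $\kappa=\kappa'$, and otherwise $\kappa_1>\kappa_1'$. So the index map is injective, hence bijective, and the eigenvalues decrease as claimed. □

The sample paths separate as well. The clocks of all $m$ coordinates at a given time can be read off from $m$ independent paths.

PROPOSITION 4.3. *Let $Y_1,\dots,Y_m$ be independent processes with generators $A_1,\dots,A_m$. For each $t\ge0$, the equation*

$$
\sum_{i=1}^m\int_0^{T_i}\Phi_i(Y_i(u))\,du=(t,0,\dots,0)
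$$

*has a unique solution $T(t)\in[0,\infty)^m$. The process $X(t)=\big(Y_i(T_i(t))\big)_{i=1}^m$ is Markov with generator $L$.*

PROOF. Define $T$ and $X$, from one jump to the next, by $T(0)=0$ and $T_i'(t)=p_i(X(t))$. This is the usual random time change ([6], Chapter 6), and $X$ has generator $\sum_ip_iA_i$. The equation holds because $p(x)\Phi(x)=(1,0,\dots,0)$. Two solutions $T$ and $\widetilde T$ satisfy $(T-\widetilde T)F=0$ for a matrix $F$ as in Lemma 4.2, so they coincide. □

REMARK 4.4. The proof that (ii) and (iii) are equivalent did not use the finiteness of $E$. It therefore holds on $\{0,1,2,\dots\}^m$. Let $\pi$ be the absolute value of the right-hand side of (3.2), and suppose that the $\Gamma_j$ are bounded on $\ell^2(\pi)$. The vectors $v_x=\delta_x/\pi(x)$ represent evaluation at $x$, so (3.1) and (3.7) give $v_x=\prod_iq_i(x_i;\Gamma)\,v_0$. If $\psi$ is the joint spectral measure of $v_0$, then

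$$
e^{tL}(x,y)=\pi(y)\int_{\mathbb R^m}e^{t\kappa_1}\prod_{i=1}^mq_i(x_i;\kappa)\,q_i(y_i;\kappa)\,\psi(d\kappa).
$$

**5. One commuting process suffices.** We return to a finite grid. Condition (ii) of Theorem 3.3 asks for $m-1$ matrices besides $L$. The next theorem shows that one of them can force the existence of all the others. Recall that $\lambda_i(x)$ is the speed of $Q$ relative to $L$ in direction $i$.

THEOREM 5.1. *Suppose that a birth-and-death process $L$ commutes with a balanced local matrix $Q$ whose ratios satisfy*

$$
\lambda_1(x)<\lambda_2(x)<\cdots<\lambda_m(x)\qquad\text{for all }x\in E .
$$

*Then $L$ is a Stäckel process. In particular, it is reversible and has a basis of product eigenfunctions.*

For instance, the process in Example 3.4(b) has such a partner, with $\lambda_i=\sum_j(i-j)w_j(x_j)$.

In the continuous setting, the corresponding statement [3, 12] follows from the integrability conditions of a system of differential equations. On the grid, the commutation relations supply only the product of the integrability conditions on two opposite faces of a cube. We need a positivity argument to obtain each condition by itself.

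For $v\in\{0,1\}^3$, put $\chi_{jk}(v)=(-1)^{v_j+v_k}$. Call $v$ even or odd according to the parity of $v_1+v_2+v_3$. A *sign* is one of $+$, $-$, $0$.

LEMMA 5.2. *Let $X$ and $Y$ be real functions on the four even vertices, or on the four odd vertices, that have the same sign as each other at every vertex. If*

$$
\sum\chi_{12}X=\sum\chi_{23}Y=\sum\chi_{13}(X+Y)=0,
$$

*then this sign is the same at all four vertices.*

PROOF. Put $Z=X+Y$. For a suitable labeling of the vertices, the equations read

$$
X_0+X_1=X_2+X_3,\qquad Y_0+Y_2=Y_1+Y_3,\qquad Z_0+Z_3=Z_1+Z_2 .
$$

Adding and subtracting them gives

$$
Z_0=X_2+Y_1,\quad Z_1=X_3+Y_0,\quad Z_2=X_0+Y_3,\quad Z_3=X_1+Y_2 .
$$

We can write $X_v=w_vZ_v$ and $Y_v=(1-w_v)Z_v$ with $0<w_v<1$. Then $Z$ is an invariant signed measure of an irreducible Markov chain on the cycle $0,1,3,2$. So $Z$ is a multiple of a positive vector. □

LEMMA 5.3. *Let $\lambda_1<\lambda_2<\lambda_3$ be functions on $\{0,1\}^3$ such that $\lambda_i$ does not depend on $v_i$. Put*

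$$
f_1=\log\frac{\lambda_3-\lambda_1}{\lambda_2-\lambda_1},\qquad
f_2=\log\frac{\lambda_2-\lambda_1}{\lambda_3-\lambda_2},\qquad
f_3=\log\frac{\lambda_3-\lambda_2}{\lambda_3-\lambda_1}.
$$

*Suppose that the sum of $\chi_{jk}f_i$ over the cube vanishes whenever $\{i,j,k\}=\{1,2,3\}$. Then its sum over each of the faces $v_i=0$ and $v_i=1$ vanishes.*

PROOF. Let $t=(\lambda_2-\lambda_1)/(\lambda_3-\lambda_2)$. We look for functions $\mu_1(v_1),\mu_2(v_2),\mu_3(v_3)$ such that

$$
\mu_2-\mu_1=t\,(\mu_3-\mu_2)\qquad\text{at the four even vertices.}
$$

These are four linear equations in six unknowns, so there is a solution in which the six values are not all equal. Every value of a pair $(v_j,v_k)$ occurs at exactly one even vertex. Hence Lemma 5.2 applies to $X=\mu_2-\mu_1$ and $Y=\mu_3-\mu_2$. Their common sign is not zero. After replacing $\mu$ by $-\mu$ if necessary, we have $\mu_1<\mu_2<\mu_3$ on the whole cube.

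Define $t'$ and $f_i'$ from $\mu$ as $t$ and $f_i$ were defined from $\lambda$. On a face where $v_i$ is fixed, $f_i'$ is a function of $v_j$ plus a function of $v_k$. So the sum of $\chi_{jk}f_i'$ over that face is zero. It therefore suffices to prove that $t=t'$ everywhere. We know this at the even vertices.

Both $f_1=\log(1+1/t)$ and $f_3=-\log(1+t)$ are decreasing in $t$. So $X=f_3-f_3'$ and $Y=f_1-f_1'$ have the sign of $t'-t$, and $X+Y=f_2'-f_2$. By the hypothesis, Lemma 5.2 applies to these functions on the odd vertices. Thus $t'-t$ has the same sign at all four odd vertices.

Finally, the function

$$
G=(\mu_2-\mu_1)(\lambda_3-\lambda_2)-(\mu_3-\mu_2)(\lambda_2-\lambda_1)
$$

also has the sign of $t'-t$. It is a signed sum of products $\mu_i\lambda_j$ with $i\ne j$, and such a product does not depend on $v_j$. So the sum of $G$ over the odd vertices equals its sum over the even vertices, which is zero. Hence $t=t'$ at the odd vertices too. □

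PROOF OF THEOREM 5.1. For neighbors $x,x'$ in direction $k$, define a linear map $T_{x,x'}$ of $\mathbb R^m$ by

$$
(T_{x,x'}\nu)_k=\nu_k,\qquad
(T_{x,x'}\nu)_j=\nu_k+\frac{g_{jk}(x')}{g_{jk}(x)}\,(\nu_j-\nu_k)\quad(j\ne k). \tag{5.1}
$$

Its inverse is $T_{x',x}$. It fixes $(1,\dots,1)$, and it takes $\lambda(x)=(\lambda_1(x),\dots,\lambda_m(x))$ to $\lambda(x')$.

We claim that the composition $H$ of these maps around any square is the identity. Let the square have directions $j,k$. The map $H$ fixes $(1,\dots,1)$ and $\lambda(x)$, where $x$ is the starting corner. It acts on the pair $(\nu_j,\nu_k)$ without reference to the other coordinates. Since $\lambda_j\ne\lambda_k$, it acts on this pair as the identity. For $i\ne j,k$ we have

$$
(H\nu)_i=a\nu_i+a'\nu_j+a''\nu_k,\qquad
\log a=\pm\sum_{\text{corners}}\chi_{jk}\log|g_{ij}/g_{ik}| . \tag{5.2}
$$

Choose a cube in directions $i,j,k$ that has our square as a face. The quantity (3.4) does not depend on $x_j$, and its analogue with $k$ in place of $j$ does not depend on $x_k$. Take logarithms of the absolute values of both, form their alternating sums over $(x_j,x_k)$, and subtract. The entries of $L$ cancel, and we find that the sum of $\chi_{jk}\log|g_{ij}/g_{ik}|$ over the cube is zero. The same holds for every permutation of $i,j,k$. Lemma 5.3 now gives $a=1$. The two fixed vectors then give $a'+a''=0$ and $a'\lambda_j+a''\lambda_k=0$. So $a'=a''=0$, which proves the claim.

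Every closed path in the grid can be contracted across squares. Hence each vector in $\mathbb R^m$ is the value at the origin of a field $\nu(x)$ with $\nu(x')=T_{x,x'}\nu(x)$ on all edges. By (5.1), $\nu_i$ is constant along lines in direction $i$. Also, on each square in directions $j,k$, the function $\nu_j-\nu_k$ is a constant multiple of $g_{jk}$. So the ratios $\nu$ satisfy conditions (a) and (b) of Lemma 3.5.

To satisfy condition (c), we need the sum of $\nu(x,y)\big(L(y,y)-L(x,x)\big)$ around each square to vanish. Up to sign, that sum is

$$
\sum_{\text{corners }x}\chi_{jk}(x)\,\big(\nu_j(x)-\nu_k(x)\big)\,L(x,x).
$$

This is a multiple of the corresponding sum for $\lambda$, which vanishes because $Q$ satisfies (c). We can therefore choose a diagonal that completes the ratios $\nu$ to a balanced local matrix commuting with $L$. Subtracting a multiple of $I$ puts this matrix in $V(L)$. Thus $\dim V(L)=m$, and Theorem 3.3 applies. □

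Continuous functions that are distinct at every point of a connected manifold are automatically ordered. On the grid this is not so, and distinct ratios are not enough.

EXAMPLE 5.4 ($1\times1\times1$ grid). Give each edge of the cube a weight and a ratio as follows.

| direction | position | weight | ratio |
|---|---|---|---|
| 1 | $x_2=x_3$ | $1$ | $0$ |
| 1 | $x_2\ne x_3$ | $\sqrt3$ | $1$ |
| 2 | $x_1=0$ | $\sqrt3$ | $2$ |
| 2 | $x_1=1$ | $1$ | $3$ |
| 3 | $x_1=0$ | $1$ | $3$ |
| 3 | $x_1=1$ | $\sqrt3$ | $2$ |

Let $P$ be the symmetric matrix of weights, and let $Q$ have the given ratios, both with zero diagonal. The three ratios at each vertex are distinct.

Lemma 3.5(b) asks that $g_{ij}$, times the two weights at a corner, agree at opposite corners. On a square that contains direction 1, the absolute value of this product is $2\sqrt3$ on one diagonal and $3$ on the other, and its sign is constant. On the other two squares the product is constant. So $PQ=QP$.

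If the Doob transform of $P$ were a Stäckel process, then by Lemma 3.6 its three independent ratio fields would all obey (5.1). This would force $a=1$ in (5.2). But on the face $x_1=0$, the quotient $g_{12}/g_{13}$ equals $2/3$ on one diagonal and $1/2$ on the other, so $a=(16/9)^{\pm1}$.

It remains to discuss the balance condition. It often holds automatically.

PROPOSITION 5.5. *Suppose that $L$ is reversible with simple spectrum, or that the total jump rate $-L(x,x)$ is nonconstant on every line. Then every local matrix that commutes with $L$ is balanced.*

PROOF. In the first case, such a matrix is a polynomial in $L$, and so it is self-adjoint. In the second case, (3.3) shows that the forward ratios are constant along a line, and so are the backward ratios. The equation in Lemma 3.5(c) holds for both orientations of an edge. On an edge of the line where $L(x,x)$ changes, it shows that the two constants agree. □

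EXAMPLE 5.6 (Rotating Ehrenfest urns). Let $m=2$, and let $L$ have birth rates $n_i-x_i$ and death rates $x_i$. Put $\xi=x_1-n_1/2$ and $\eta=x_2-n_2/2$. Let $Q$ have zero diagonal, ratio $\pm\eta$ on the steps $\pm e_1$, and ratio $\mp\xi$ on the steps $\pm e_2$. Its row sums are zero.

Both diagonals are constant, so the equation in Lemma 3.5(c) holds. The ratios do not change along a straight path. For opposite corners, the two terms of (3.3) cancel. For $z=x$, the sum (3.3) equals $-2\eta(n_1-2x_1)+2\xi(n_2-2x_2)=0$. So $LQ=QL$.

For small $\varepsilon\neq0$, the matrices $L$ and $L+\varepsilon Q$ are therefore commuting birth-and-death processes. The products of the rates of $L+\varepsilon Q$ around a square, in the two orientations, have quotient $1-4\varepsilon+O(\varepsilon^2)$. So this process is not reversible, and by Theorem 3.3 it has no product eigenbasis.

Example 5.6 shows that there are commuting processes beyond those with separated variables. We leave their description open.

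PROBLEM 5.7. *Classify the commuting pairs of birth-and-death processes that are not balanced, beginning with dimension two.*
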